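\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\PM}{\mathcal{P}(M)}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sing}{\mathsf{s}}
\newcommand{\Dir}{\operatorname{Dir}}
\newcommand{\dv}{\operatorname{div}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Harmonic maps into Wasserstein spaces]{Uniqueness and absolute continuity of harmonic maps into Wasserstein spaces}
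\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Dirichlet problem for harmonic maps from a Lipschitz domain of $\R^p$ into the quadratic Wasserstein space over a convex body or a closed Riemannian manifold. We prove that the solution is unique, and that almost all its values are absolutely continuous, as soon as the boundary values are absolutely continuous on a set of positive surface measure. For convex bodies this answers the uniqueness question left open by Lavenant \cite{Lav19}. For manifolds no sign condition on the curvature is needed. The results parallel those obtained by Lin \cite{Lin26} for sub-Riemannian barycenters.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^p$ be a bounded connected open set with Lipschitz boundary, and let $\sigma$ be the surface measure on $\partial\Omega$. Let $(M,d,\m)$ be a convex body in $\R^n$ or a closed connected smooth Riemannian $n$-manifold, with its normalized volume $\m$. We write $\PM$ for the set of Borel probability measures on $M$, equipped with the quadratic Wasserstein distance $W_2$.

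The Dirichlet energy of a map $\xi\mapsto\mu_\xi$ from $\Omega$ to $\PM$ is
\begin{equation}\label{eq:dir}
 \Dir(\mu):=\inf\Bigl\{\frac12\int_\Omega\int_M\sum_{\alpha=1}^p|v_\alpha|^2\,d\mu_\xi\,d\xi:\
 \partial_{\xi_\alpha}\mu+\dv_x(v_\alpha\mu)=0,\ \alpha=1,\ldots,p\Bigr\}.
\end{equation}
Given $b:\partial\Omega\to\PM$, the Dirichlet problem is
\begin{equation}\label{dp}\tag{DP}
 \min\bigl\{\Dir(\mu):\ \mu=b\text{ on }\partial\Omega\bigr\},
\end{equation}
and its solutions are called \emph{harmonic maps}.

For $p=1$ the solutions are Wasserstein geodesics. If one endpoint is absolutely continuous, the geodesic is unique and its interior points are absolutely continuous \cite{Bre91,McC01,CMS01}. In the same way, one absolutely continuous marginal makes the Wasserstein barycenter of finitely many measures unique and absolutely continuous \cite{AC11,KP17}. Harmonic maps are the continuum version of configurations in which every measure is the barycenter of its neighbors \cite{SRGB14,Lav19}, so it is natural to expect the same conclusions for all $p$.

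Problem \eqref{dp} was proposed by Brenier \cite{Bre03}, and the same energy appears in geometry processing \cite{SGB13}. Lavenant \cite{Lav19} developed the theory for convex bodies. He proved existence and a maximum principle, and stated uniqueness as an open question. Lavenant, Monsaingeon, Tamanini and Vorotnikov \cite{LMTV24} later showed that geodesically convex entropies are subharmonic along every solution. To our knowledge, uniqueness for $p\ge2$ has been available only in special cases that reduce to classical harmonic maps, such as $n=1$ or boundary data in a family of nondegenerate elliptically contoured distributions \cite{Lav19}.

The usual methods do not apply when $p\ge2$. The energy is convex under mixtures, but not strictly. The target is not nonpositively curved in general, which rules out the theory of Korevaar and Schoen \cite{KS93}. No substitute for Kantorovich potentials is known to exist. Finally, a map of finite energy need not be a superposition of maps $\Omega\to M$ \cite{Lav19}, so there are no trajectories to follow.

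We show that the expected conclusions nevertheless hold. \emph{If $b_\xi\ll\m$ for all $\xi$ in a set of positive $\sigma$-measure, then \eqref{dp} has at most one solution, and $\mu_\xi\ll\m$ for a.e.\ $\xi\in\Omega$.} A solution exists whenever $b$ has an extension of finite energy. No bound on the densities is required, and the remaining boundary values may be singular. The main step holds for arbitrary boundary data: the total variation distance between two solutions is constant in $\Omega$, and so is the mass of the singular part of a solution.

Our statement is modeled on the work of Lin \cite{Lin26} on sub-Riemannian barycenters, which builds on Kim and Pass \cite{KP15,KP17}. Without any knowledge of the cut locus, Lin exchanges coordinates between two optimal tuples and uses explicit competitors to show that tuples with a common barycenter leave it with the same velocities. A Lipschitz form of this rigidity carries absolute continuity from a marginal to the barycenter, and uniqueness follows. In our setting mixing plays a role similar to the exchange. Mixing two solutions shows that they share one velocity field. Mixing small random displacements of a single solution gives a Lipschitz estimate for this field in mean square.

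Several ideas are borrowed. Estimating velocities by convexity and perturbed competitors goes back to Brenier's work on incompressible fluids \cite{Bre99}. We use our estimate in a renormalization argument in the spirit of DiPerna and Lions \cite{DL89}, writing the commutator as a covariance as in \cite{CET94}. At the boundary we use the gradient flow perturbation of \cite{LMTV24} and Visintin's strict convexity argument \cite{Vis84}.

Sections~\ref{sec:prelim} and~\ref{sec:dp} collect the background on Wasserstein spaces and on \eqref{dp}. Section~\ref{sec:interior} proves the interior rigidity (Theorem~\ref{thm:rigidity}) and shows that uniqueness can fail for singular data. Section~\ref{sec:ac} treats the boundary and proves absolute continuity (Theorem~\ref{thm:ac}) and uniqueness (Theorem~\ref{thm:unique}). Section~\ref{sec:further} lists two remaining problems.

\section{Wasserstein spaces and boundary limits}\label{sec:prelim}

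We treat two cases in parallel.
\begin{itemize}
\item[(E)] $M\subset\R^n$ is compact and convex with nonempty interior. We put $k=n$, $T_xM=\R^n$ and $K=0$.
\item[(R)] $M$ is a closed connected smooth Riemannian $n$-manifold, isometrically embedded in some $\R^k$ by Nash's theorem. We fix $K\ge0$ with $\operatorname{Ric}\ge-K$.
\end{itemize}
The distance $W_2$ is built from the intrinsic distance $d$. It metrizes weak convergence, and $\PM$ is compact. For $\nu\in\PM$ with Lebesgue decomposition $\nu=\rho\,\m+\nu^s$, we call $\rho$ the \emph{density} of $\nu$ and $\sing(\nu):=\nu^s(M)$ its \emph{singular mass}. The total variation norm is denoted by $\|\cdot\|_{TV}$; mutually singular probability measures are at distance $2$.

\subsection{A bounded entropy and its gradient flow}
We need an entropy which is finite at singular measures and remains semiconvex under negative curvature. Set $U(0)=0$ and
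\[
 U(r):=-r\int_r^\infty\frac{ds}{s(1+s)^{1/n}}\quad(r>0),
 \qquad \F(\rho\,\m+\nu^s):=\int_MU(\rho)\,d\m .
\]
The function $rU'-U=r(1+r)^{-1/n}$ has positive derivative, so $U$ is strictly convex. It is continuous on $[0,\infty)$, and it is decreasing because $U'(\infty)=0$.

\begin{proposition}\label{prop:F}
The functional $\F$ is bounded and lower semicontinuous. Moreover:
\begin{itemize}
\item[(1)] Any $\nu_0,\nu_1\in\PM$ are joined by a geodesic with
\[
 \F(\nu_t)\le(1-t)\F(\nu_0)+t\F(\nu_1)+\tfrac K2t(1-t)W_2^2(\nu_0,\nu_1).
\]
\item[(2)] If $\nu_j\to\nu$ and $\limsup_j\F(\nu_j)\le\F(\nu)$, then the densities satisfy $\int(\rho-\rho_j)_+\,d\m\to0$.
\end{itemize}
\end{proposition}

\begin{proof}
Jensen's inequality gives $U(1)\le\F\le0$. Since $U'(\infty)=0$, lower semicontinuity is \cite[Theorem~29.20]{Vil09}.

(1) Assume first that $\nu_0,\nu_1\ll\m$, and let $\nu_t=(T_t)_\sharp\nu_0$ be the displacement interpolation. At $\nu_0$-a.e.\ $x$, the logarithm $\ell(t)$ of the Jacobian of $T_t$ satisfies
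\[
 \rho_0(x)=\rho_t(T_tx)e^{\ell(t)},\qquad \ddot\ell+\dot\ell^2/n\le Kd^2(x,T_1x);
\]
see \cite{CMS01} and \cite[Chapters~11 and~14]{Vil09}. Put $\theta(a)=e^{-a}U(e^a)$. Then $\theta'(a)=(1+e^a)^{-1/n}\in(0,1)$ and $\theta''\ge-\theta'/n$, whence
\[
 \frac{d^2}{dt^2}\,\theta\bigl(\log\rho_0(x)-\ell(t)\bigr)
 =\theta''\dot\ell^2-\theta'\ddot\ell\ge-Kd^2(x,T_1x).
\]
Since $\F(\nu_t)=\int\theta(\log\rho_0-\ell(t))\,d\nu_0$, the claim follows. In general, approximate the singular parts of $\nu_0,\nu_1$ by absolutely continuous measures of the same mass. This does not increase $\F$, as $U$ is decreasing. A subsequence of the geodesics converges, and we conclude by lower semicontinuity.

(2) Let $D(a,c)=\frac12U(a)+\frac12U(c)-U(\frac{a+c}2)\ge0$. Lower semicontinuity along $\frac12(\nu_j+\nu)\to\nu$ gives $\int D(\rho_j,\rho)\,d\m\to0$. The function $D(\cdot,c)$ is strictly decreasing on $[0,c]$ and strictly increasing on $[c,\infty)$. Hence every subsequence has a further subsequence along which $\rho_j\to\rho$ a.e., and dominated convergence applies.
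\end{proof}

In both cases $M$ is a compact Alexandrov space with curvature bounded below. Over such a space, every lower semicontinuous functional with property (1) has a gradient flow satisfying the evolution variational inequality \cite{Ohta09,GO12}. We use this result in the following integrated form; see \cite[Section~3]{MS20}.

\begin{theorem}[\cite{Ohta09,GO12}]\label{thm:evi}
There is a continuous semigroup $(S_t)_{t\ge0}$ on $\PM$, along which $\F$ is nonincreasing, such that for all $\nu,\nu'\in\PM$ and $t\ge0$,
\begin{gather}
 W_2(S_t\nu,S_t\nu')\le e^{Kt}W_2(\nu,\nu'),\label{eq:contraction}\\
 \frac{e^{-Kt}}2W_2^2(S_t\nu,\nu')+\Bigl(\int_0^te^{-Ks}ds\Bigr)\bigl(\F(S_t\nu)-\F(\nu')\bigr)\le\frac12W_2^2(\nu,\nu').\label{eq:evi}
\end{gather}
\end{theorem}

\begin{corollary}\label{cor:lip}
For $0<\delta<T$, the maps $(t,\nu)\mapsto S_t\nu$ and $(t,\nu)\mapsto\F(S_t\nu)$ are Lipschitz on $[\delta,T]\times\PM$.
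\end{corollary}

\begin{proof}
The constants below do not depend on $\nu$, $\nu'$ or $h$. For $0<h\le\delta/4$, \eqref{eq:evi} gives
\[
 W_2^2(S_{(j+1)h}\nu,S_{jh}\nu)\le Ch\bigl(\F(S_{jh}\nu)-\F(S_{(j+1)h}\nu)\bigr).
\]
Sum over $0\le j\le\delta/(2h)$. As $\F$ is bounded, one of these distances is at most $Ch$. By \eqref{eq:contraction}, $W_2(S_{t+h}\nu,S_t\nu)\le Ch$ for $t\in[\delta/2,T]$, and the first claim follows. For $t\in[\delta,T]$, apply \eqref{eq:evi} to $S_{t-h}\nu$ with time $h$, divide by $h$ and let $h\downarrow0$. This gives $\F(S_t\nu)-\F(\nu')\le CW_2(S_t\nu,\nu')$ for every $\nu'$, which implies the second claim.
\end{proof}

\subsection{Boundary limits}
Cover $\partial\Omega$ by finitely many charts in which $\Omega$ lies above a Lipschitz graph. Assign a chart to each $\xi\in\partial\Omega$ in a Borel way, and let $\mathsf n(\xi)$ be its upward unit vector. A map $u$ from $\Omega$ to a metric space has \emph{boundary limit} $u^b$ if, for $\sigma$-a.e.\ $\xi$,
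\[
 u(\xi+r\mathsf n(\xi))\to u^b(\xi)\quad\text{as }r\downarrow0\text{ outside a null set of values of }r.
\]
By Fubini's theorem, this notion is unaffected by changing $u$ on a null set.

For a bounded Borel function $\phi$ on $\partial\Omega$, let $\mathsf H\phi$ be its harmonic extension, defined by integration against harmonic measure. Let $\mathsf G$ be the Green operator of $-\Delta$ on $\Omega$ with zero boundary values.

\begin{proposition}\label{prop:boundary}
The following statements hold.
\begin{itemize}
\item[(1)] Each $u\in H^1(\Omega)$ has its trace as boundary limit.
\item[(2)] $\mathsf H\phi$ depends only on the $\sigma$-class of $\phi$ and has boundary limit $\phi$. If $u\in H^1(\Omega)$ is bounded, then $u-\mathsf Hu^b\in H^1_0(\Omega)$.
\item[(3)] If $0\le q\in L^1(\Omega)$, then $\mathsf Gq$ has boundary limit $0$.
\end{itemize}
\end{proposition}

\begin{proof}
Statement (1) follows from absolute continuity on lines. For (2), $\mathsf H\phi$ converges nontangentially to $\phi$ a.e.\ with respect to harmonic measure \cite{HW68}, and harmonic measure has the same null sets as $\sigma$ \cite{Dah77}. The last assertion in (2) is classical for Lipschitz $u$. The general case follows by approximating $u$ in $H^1$ by uniformly bounded Lipschitz functions whose traces converge $\sigma$-a.e. For (3), put $u_j=\min\{\mathsf G(\min\{q,j\}),1\}$. Testing the equation with $u_j$ gives $\int|\nabla u_j|^2\le\int q$. Thus $\min\{\mathsf Gq,1\}\in H^1_0(\Omega)$, and (1) applies.
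\end{proof}

\section{The Dirichlet problem}\label{sec:dp}

We identify a Borel map $\mu:\Omega\to\PM$ with the measure $d\xi\,\mu_\xi(dx)$ on $\overline\Omega\times M$. Weak convergence of maps means weak convergence of these measures. We write $\partial_\alpha=\partial/\partial\xi_\alpha$, and $\nabla^M$ denotes the tangential gradient in $x$.

\begin{definition}
A \emph{velocity field} for $\mu$ is a tuple $v=(v_1,\ldots,v_p)$ with $v_\alpha\in L^2(\mu;\R^k)$ and $v_\alpha(\xi,x)\in T_xM$, such that
\begin{equation}\label{eq:ce}
 \int(\partial_\alpha\varphi+v_\alpha\cdot\nabla_x\varphi)\,d\mu=0,
 \qquad\varphi\in C_c^\infty(\Omega\times\R^k),\quad\alpha=1,\ldots,p.
\end{equation}
The infimum in \eqref{eq:dir} is taken over all velocity fields.
\end{definition}

In case (E) this is the energy studied in \cite{Lav19}, and the next proposition is essentially contained there. A proof covering both cases is given in the appendix. We denote by $\mathbf e_1,\ldots,\mathbf e_p$ the standard basis of $\R^p$.

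\begin{proposition}\label{prop:basic}
The energy $\Dir$ is weakly lower semicontinuous, and
\begin{equation}\label{eq:metric}
 2\Dir(\mu)=\sup_{\Omega'\Subset\Omega}\ \limsup_{h\downarrow0}\ \sum_{\alpha=1}^p\int_{\Omega'}\frac{W_2^2(\mu_{\xi+h\mathbf e_\alpha},\mu_\xi)}{h^2}\,d\xi .
\end{equation}
If $\Dir(\mu)<\infty$, then:
\begin{itemize}
\item[(1)] A unique field $v$, called the velocity of $\mu$, attains the infimum in \eqref{eq:dir}. Put $q_\alpha(\xi):=\int|v_\alpha|^2d\mu_\xi$. For $h>0$ and a.e.\ $\xi$ with $\operatorname{dist}(\xi,\partial\Omega)>h$,
\begin{equation}\label{eq:line}
 W_2^2(\mu_{\xi+h\mathbf e_\alpha},\mu_\xi)\le h\int_0^hq_\alpha(\xi+s\mathbf e_\alpha)\,ds .
\end{equation}
\item[(2)] The map $\mu$ has a boundary limit $\mu^b$. If $\mu^j\to\mu$ weakly, $\sup_j\Dir(\mu^j)<\infty$ and $(\mu^j)^b\to b$ $\sigma$-a.e., then $\mu^b=b$.
\end{itemize}
\end{proposition}

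The boundary condition in \eqref{dp} means $\mu^b=b$. Equivalently, $\xi\mapsto\int\psi\,d\mu_\xi$ has Sobolev trace $\int\psi\,db_\xi$ for every smooth $\psi$. \emph{From now on we assume that $b$ is the boundary limit of some map of finite energy.} In case (E) this holds for every Lipschitz $b$ \cite{Lav19}. Weak compactness and Proposition~\ref{prop:basic} then show that \eqref{dp} has a solution.

The following observation replaces the exchange of coordinates between optimal tuples in \cite{KP15,Lin26}.

\begin{proposition}[Exchange property]\label{prop:exchange}
Let $\mu^0,\mu^1$ solve \eqref{dp}. Then $\mu=\frac12(\mu^0+\mu^1)$ solves \eqref{dp}, and its velocity is also the velocity of $\mu^0$ and of $\mu^1$.
\end{proposition}

\begin{proof}
Write $\mu^1=2f\mu$ and $\mu^0=2(1-f)\mu$ with $0\le f\le1$, and let $v^i$ be the velocity of $\mu^i$. Then $v=(1-f)v^0+fv^1$ is a velocity field for $\mu$, and
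\[
 \int|v|^2d\mu=\Dir(\mu^0)+\Dir(\mu^1)-\int f(1-f)|v^0-v^1|^2d\mu .
\]
Since $\mu^b=b$, minimality forces the last integral to vanish. Hence $\mu$ is a solution with velocity $v$, and $v=v^i$ holds $\mu^i$-a.e.
\end{proof}

\section{Interior rigidity of harmonic maps}\label{sec:interior}

\subsection{The quantitative exchange}
Fix an even probability density $\kappa$ on $\R^k$ which is the square of a smooth function supported in the unit ball. Let $\mu$ be a solution of \eqref{dp} with velocity $v$. We work on $\Omega\times M\times\R^k$ with the measure $d\xi\,\mu_\xi(dx)\,\kappa(z)\,dz$, and we denote the last two coordinates by $X$ and $Z$. Thus, for each $\xi$, the variables $X$ and $Z$ are independent with laws $\mu_\xi$ and $\kappa$.

The symbol $\E$ means integration in $(X,Z)$ for fixed $\xi$. We write $\E[\,\cdot\,|Y]$ for the conditional expectation given $(\xi,Y)$, and $\|\cdot\|$ for the $L^2$ norm on the whole space. Functions on $\Omega\times M$ are evaluated at $(\xi,X)$. By the choice of $\kappa$, the variable $\Theta:=\nabla\log\kappa(Z)$ belongs to $L^2$.

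The next estimate says that knowing the position up to an error $\eps$ determines the velocity up to an error $C\eps$. It is our counterpart of the Lipschitz inverse of the barycenter map in \cite[Section~5]{Lin26}.

\begin{proposition}\label{prop:lipschitz}
For every $\Omega'\Subset\Omega$ there is $C$ such that, for all small $\eps>0$,
\begin{equation}\label{eq:key}
 \int_{\Omega'}\E\bigl|v-\E[v\,|X+\eps Z]\bigr|^2\,d\xi\le C\eps^2 .
\end{equation}
\end{proposition}

\begin{proof}
Take $\zeta\in C_c^\infty(\Omega;[0,1])$ equal to $1$ on $\Omega'$, and let $\pi$ be the nearest point projection onto $M$. In case (R), $\pi$ is smooth near $M$. Set $Y=X+\eps\zeta(\xi)Z$ and
\[
 V_\alpha=v_\alpha+\eps\,\partial_\alpha\zeta\,Z\quad\text{in case (E)},\qquad
 V_\alpha=D\pi(Y)\bigl(v_\alpha+\eps\,\partial_\alpha\zeta\,Z\bigr)\quad\text{in case (R)}.
\]
Let $\tilde\mu_\xi$ be the law of $\pi(Y)$. We claim that
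\begin{equation}\label{eq:competitor}
 2\Dir(\tilde\mu)\le\|\E[V|Y]\|^2=\|V\|^2-\|V-\E[V|Y]\|^2 .
\end{equation}
In case (R), test \eqref{eq:ce} with $\varphi(\xi,\pi(x+\eps\zeta(\xi)z))$, cut off away from $M$, and average in $z$. This shows that $\E[V|\pi(Y)]$ defines a velocity field for $\tilde\mu$, and its norm is at most $\|\E[V|Y]\|$. In case (E), testing with $\varphi(\xi,x+\eps\zeta(\xi)z)$ shows that $\E[V|Y]$ defines a velocity field for the law of $Y$, viewed as a map into the measures on a large ball. Since $\pi_\sharp$ does not increase $W_2$, it does not increase the energy, by \eqref{eq:metric}. This proves \eqref{eq:competitor}.

In case (R) we have $D\pi(X)v_\alpha=v_\alpha$. Hence, in both cases, Taylor's formula gives
\[
 V=v+\eps L(\xi,X)Z+R,\qquad |L|\le C(1+|v|),\quad|R|\le C\eps^2(1+|v|),
\]
where $L(\xi,X)$ is a linear map. Since $Z$ is centered and independent of $X$, the term $LZ$ is orthogonal to $v$. Therefore
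\[
 \|V-v\|\le C\eps,\qquad\|V\|^2\le\|v\|^2+C\eps^2 .
\]
As $\tilde\mu=\mu$ near $\partial\Omega$, minimality gives $\|v\|^2\le2\Dir(\tilde\mu)$. By \eqref{eq:competitor}, $\|V-\E[V|Y]\|\le C\eps$, and so
\[
 \|v-\E[v|Y]\|\le\|v-\E[V|Y]\|\le C\eps .
\]
Restricting to $\xi\in\Omega'$ yields \eqref{eq:key}.
\end{proof}

\begin{theorem}\label{thm:rigidity}
Let $\mu$, $\mu^0$ and $\mu^1$ be solutions of \eqref{dp}. Then:
\begin{itemize}
\item[(1)] the function $\xi\mapsto\|\mu^0_\xi-\mu^1_\xi\|_{TV}$ is a.e.\ constant in $\Omega$;
\item[(2)] the function $\xi\mapsto\sing(\mu_\xi)$ is a.e.\ constant in $\Omega$.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Step 0. Setup.}
Since $\Omega$ is connected, it suffices to prove constancy on a ball $\Omega'\Subset\Omega$. For a solution $\mu$ with velocity $v$, let $Y=X+\eps Z$ and $\kappa_\eps=\eps^{-k}\kappa(\cdot/\eps)$. Define the convolutions in $\R^k$
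\[
 w=\mu_\xi*\kappa_\eps,\qquad j_\alpha=(v_\alpha\mu_\xi)*\kappa_\eps .
\]
For a.e.\ $\xi$ they are smooth in $y\in\R^k$, with supports in a fixed compact set. By \eqref{eq:ce}, $\partial_\alpha w=-\dv j_\alpha$, so $w$ is a bounded function in $H^1(\Omega\times\R^k)$. The variable $Y$ has density $w(\xi,\cdot)$, and $\E[v|Y]=v^\eps(\xi,Y)$, where $v^\eps=j/w$ on $\{w>0\}$. More generally, for $a\in L^2(\mu)$,
\begin{equation}\label{eq:dictionary}
 (a\mu_\xi)*\kappa_\eps(y)=w\,\E[a\,|Y=y],\qquad
 \nabla_y\bigl((a\mu_\xi)*\kappa_\eps\bigr)(y)=\frac w\eps\,\E[a\Theta\,|Y=y].
\end{equation}
Inside expectations, functions of $(\xi,y)$ are evaluated at $(\xi,Y)$.

\medskip\noindent\textbf{Step 1. The distance between two solutions.}
We apply Step~0 to $\mu=\frac12(\mu^0+\mu^1)$, and write $\mu^1=2f\mu$ with $0\le f\le1$. By Proposition~\ref{prop:exchange}, the functions $w^f=(f\mu_\xi)*\kappa_\eps$ and $j^f_\alpha=(fv_\alpha\mu_\xi)*\kappa_\eps$ satisfy $\partial_\alpha w^f=-\dv j_\alpha^f$.

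Let $\beta\in C^\infty(\R)$ with $\beta(0)=0$. For $\tau>0$ put $u=w^f/(w+\tau)\in[0,1]$. The chain rule, an integration by parts and \eqref{eq:dictionary} give
\begin{align*}
 \partial_\alpha\int(w+\tau)\beta(u)\,dy
 &=\int\beta''(u)\,\frac{\nabla w^f-u\nabla w}{w+\tau}\cdot(j_\alpha^f-uj_\alpha)\,dy\\
 &=\frac1\eps\,\E\Bigl[\beta''(u)\frac w{w+\tau}\,\E[(f-u)\Theta|Y]\cdot\E[(f-u)v_\alpha|Y]\Bigr].
\end{align*}
As $\tau\downarrow0$, $u$ tends to $f^\eps:=\E[f|Y]$. We may pass to the limit by dominated convergence, because $\Theta,v\in L^2$ and $|(w+\tau)\beta(u)|\le Cw$. Since $\E[f-f^\eps|Y]=0$, we may then subtract $v_\alpha^\eps$ from $v_\alpha$. We obtain
\[
 \partial_\alpha\E\beta(f^\eps)
 =\E\Bigl[\beta''(f^\eps)\,\E[(f-f^\eps)\Theta|Y]\cdot\E\Bigl[(f-f^\eps)\frac{v_\alpha-v_\alpha^\eps}\eps\Bigm|Y\Bigr]\Bigr].
\]
By $|f-f^\eps|\le1$, the Cauchy--Schwarz inequality and \eqref{eq:key},
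\begin{equation}\label{eq:commutator}
 \int_{\Omega'}|\partial_\alpha\E\beta(f^\eps)|\,d\xi\le C\,\|(f-f^\eps)\Theta\|,
\end{equation}
with $C$ independent of $\eps$.

For any $\tilde f\in C_c(\Omega\times\R^k)$ we have $\|f-f^\eps\|\le\|f-\tilde f(\xi,Y)\|$, and the right side tends to $\|f-\tilde f\|_{L^2(\mu)}$ as $\eps\downarrow0$. By density, $\|f-f^\eps\|\to0$. Thus the right side of \eqref{eq:commutator} tends to $0$ by dominated convergence, while $\E\beta(f^\eps)\to\E\beta(f)$ in $L^1(\Omega)$. It follows that $\int\beta(f)\,d\mu_\xi$ is a.e.\ constant in $\Omega'$. By adding constants and approximating uniformly, this extends to every $\beta\in C([0,1])$. The choice $\beta(t)=2|2t-1|$ proves (1).

\medskip\noindent\textbf{Step 2. The singular mass.}
Let now $\mu$ be any solution. Choose a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $N\in\mathbb N$ set
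\[
 \Psi(r)=r\,\chi\bigl(N^{-1}\log(\eps^{k-n}r)\bigr),\qquad
 A_{N,\eps}(\xi)=\int\Psi(w)\,dy=\E\chi\bigl(N^{-1}\log(\eps^{k-n}w)\bigr).
\]
The function $P=r\Psi'-\Psi$ vanishes near $0$ and satisfies $|P(r)|\le Cr/N$. Two integrations by parts give
\[
 \partial_\alpha A_{N,\eps}=\int\nabla\bigl(P(w)\bigr)\cdot v_\alpha^\eps\,dy=-\int P(w)\dv v_\alpha^\eps\,dy .
\]
By \eqref{eq:dictionary}, $\dv v_\alpha^\eps=\eps^{-1}\E[(v_\alpha-v_\alpha^\eps)\cdot\Theta\,|Y=y]$. Hence \eqref{eq:key} and the Poincar\'e inequality yield
\begin{equation}\label{eq:A}
 \inf_{c\in\R}\int_{\Omega'}|A_{N,\eps}-c|\,d\xi\le C\int_{\Omega'}|\nabla A_{N,\eps}|\,d\xi\le\frac CN,
\end{equation}
with $C$ independent of $N$ and $\eps$.

It remains to compare $A_{N,\eps}(\xi)$ with $\sing(\mu_\xi)$ for fixed $\xi$. Let $Q\subset M$ be compact with $\m(Q)=0$, and let $Q_\eps$ be its closed $\eps$-neighborhood in $\R^k$. Its Lebesgue measure satisfies $\eps^{n-k}|Q_\eps|\to0$. This is clear in case (E), and in case (R) it follows from $|Q_\eps|\le C\eps^{k-n}\m(M\cap Q_{2\eps})$. Therefore
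\[
 \mathbb P\bigl(X\in Q,\ \eps^{k-n}w(\xi,Y)\le e^{2N}\bigr)\le e^{2N}\eps^{n-k}|Q_\eps|\to0 .
\]
Thus $\liminf_{\eps\to0}A_{N,\eps}(\xi)\ge\mu_\xi(Q)$, and taking the supremum over $Q$ gives
\[
 \liminf_{\eps\to0}A_{N,\eps}(\xi)\ge\sing(\mu_\xi).
\]
On the other hand, the maximal function $\mathcal M(x)=\sup_{r>0}r^{-n}\mu_\xi(B(x,r))$ is finite $\m$-a.e., and $\eps^{k-n}w(\xi,Y)\le C\mathcal M(X)$. Consequently,
\[
 A_{N,\eps}(\xi)\le\mu_\xi(\{C\mathcal M\ge e^N\})\xrightarrow[N\to\infty]{}\mu_\xi(\{\mathcal M=\infty\})\le\sing(\mu_\xi).
\]
We have shown that $\lim_N\limsup_{\eps\to0}|A_{N,\eps}(\xi)-\sing(\mu_\xi)|=0$. Since $0\le A_{N,\eps}\le1$, we may let $\eps\to0$ along a sequence and then $N\to\infty$ in \eqref{eq:A}. This proves (2).
\end{proof}

\subsection{A counterexample}
The constant in Theorem~\ref{thm:rigidity}(1) need not be zero, although the two solutions agree on $\partial\Omega$. The classical example of non-unique geodesics shows this for every $p$, with boundary values of dimension $n-1$.

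\begin{example}\label{ex}
Let $M=[-1,1]^n$ with $n\ge2$. Let $\nu_0$ and $\nu_1$ be the uniform measures on $M\cap\{x_1=0\}$ and $M\cap\{x_2=0\}$, and put $\ell=W_2(\nu_0,\nu_1)$. The first two coordinates contribute the same cost to every coupling. Hence both maps $(0,a,x')\mapsto(\pm a,0,x')$ are optimal. They induce geodesics $\nu_t^\pm$ which are mutually singular for $0<t<1$.

For $p\ge2$, let $\Omega=\{1<|\xi|<2\}$, and let $b$ equal $\nu_0$ on the inner sphere and $\nu_1$ on the outer one. Let $\eta$ be the harmonic function with boundary values $0$ and $1$ on these spheres. By \eqref{eq:metric}, the maps $\mu_\xi^\pm=\nu^\pm_{\eta(\xi)}$ have energy $\frac{\ell^2}2\int|\nabla\eta|^2$. For any competitor $\mu$ of finite energy, the function $u(\xi)=W_2(\mu_\xi,\nu_0)$ lies in $H^1(\Omega)$ and has the same trace as $\ell\eta$. Again by \eqref{eq:metric},
\[
 \Dir(\mu)\ge\frac12\int|\nabla u|^2\ge\frac{\ell^2}2\int|\nabla\eta|^2 .
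\]
Thus $\mu^+$ and $\mu^-$ are distinct solutions of \eqref{dp}.
\end{example}

\section{Absolute continuity and uniqueness}\label{sec:ac}

The boundary condition only provides weak convergence. To evaluate the constants in Theorem~\ref{thm:rigidity}, we show that the absolutely continuous part of the boundary data is attained strongly.

\begin{theorem}\label{thm:trace}
Let $\mu$ solve \eqref{dp}, and let $\rho_\xi$ and $\rho^b_\xi$ be the densities of $\mu_\xi$ and $b_\xi$. Then, for $\sigma$-a.e.\ $\xi\in\partial\Omega$,
\[
 \int_M\bigl(\rho^b_\xi-\rho_{\xi+r\mathsf n(\xi)}\bigr)_+\,d\m\to0
\]
as $r\downarrow0$ outside a null set.
\end{theorem}

\begin{proof}
\textbf{Step 0. Setup.}
Let $q=\sum_\alpha q_\alpha$, so that $\int q=2\Dir(\mu)$. We will prove that
\begin{equation}\label{eq:subharmonic}
 \F\circ\mu\le\mathsf H(\F\circ b)+K\,\mathsf Gq\qquad\text{a.e.\ in }\Omega .
\end{equation}
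By Proposition~\ref{prop:boundary}, the right side has boundary limit $\F\circ b$. Since $\mu$ has boundary limit $b$, the theorem then follows from Proposition~\ref{prop:F}(2).

As in \cite{LMTV24}, we run the gradient flow for a time that depends on $\xi$. Fix $0\le g\in C_c^\infty(\Omega)$ and put $\zeta=\mathsf Gg$. This function is nonnegative, bounded and smooth in $\Omega$, and it belongs to $H^1_0(\Omega)$. For $\delta,\tau\in(0,1)$ set
\[
 t(\xi)=\delta+\tau\zeta(\xi),\qquad\tilde\mu_\xi=S_{t(\xi)}\mu_\xi,\qquad u(\xi)=\F(\tilde\mu_\xi).
\]

\medskip\noindent\textbf{Step 1. The energy of $\tilde\mu$.}
In this step $\delta$ and $\tau$ are fixed. By Corollary~\ref{cor:lip},
\begin{equation}\label{eq:increments}
 |u(\xi')-u(\xi)|+W_2(\tilde\mu_{\xi'},\tilde\mu_\xi)\le C\bigl(W_2(\mu_{\xi'},\mu_\xi)+|\zeta(\xi')-\zeta(\xi)|\bigr).
\end{equation}
Together with \eqref{eq:line}, this gives $u\in H^1(\Omega)$. The same corollary shows that $\tilde\mu^b=S_\delta b$ and $u^b=\F(S_\delta b)\le\F\circ b$.

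Let $\xi\in\Omega'\Subset\Omega$ and $\xi'=\xi+h\mathbf e_\alpha$ with $h$ small, so that $|t(\xi')-t(\xi)|\le Ch$. If $t(\xi')\ge t(\xi)$, apply \eqref{eq:evi} with time $t(\xi')-t(\xi)$ to $\nu=S_{t(\xi)}\mu_{\xi'}$ and $\nu'=S_{t(\xi)}\mu_\xi$, and then use \eqref{eq:contraction}. Otherwise, do the same with $\xi$ and $\xi'$ interchanged. Expanding the exponential and the integral in \eqref{eq:evi}, and bounding the errors by \eqref{eq:increments}, we get in both cases
\begin{multline*}
 \tfrac12W_2^2(\tilde\mu_{\xi'},\tilde\mu_\xi)+\bigl(t(\xi')-t(\xi)\bigr)\bigl(u(\xi')-u(\xi)\bigr)\\
 \le\tfrac12e^{2Kt(\xi)}W_2^2(\mu_{\xi'},\mu_\xi)+Ch\bigl(W_2^2(\mu_{\xi'},\mu_\xi)+h^2\bigr).
\end{multline*}
Divide by $h^2$, sum over $\alpha$ and integrate over $\Omega'$. Let $h\downarrow0$, using \eqref{eq:line} on the right side, and then let $\Omega'$ increase to $\Omega$. By \eqref{eq:metric},
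\[
 \Dir(\tilde\mu)+\tau\int_\Omega\nabla\zeta\cdot\nabla u\le\frac12\int_\Omega e^{2Kt}q .
\]
Since $\zeta\in H^1_0(\Omega)$ and $-\Delta\zeta=g$, Proposition~\ref{prop:boundary}(2) gives
\[
 \int_\Omega\nabla\zeta\cdot\nabla u=\int_\Omega g\,(u-\mathsf Hu^b)\ge\int_\Omega g\,\bigl(u-\mathsf H(\F\circ b)\bigr).
\]
We conclude that
\begin{equation}\label{eq:flow}
 \Dir(S_{\delta+\tau\zeta}\mu)+\tau\int_\Omega g\,\bigl(\F(S_{\delta+\tau\zeta}\mu)-\mathsf H(\F\circ b)\bigr)\le\frac12\int_\Omega e^{2K(\delta+\tau\zeta)}q .
\end{equation}

\medskip\noindent\textbf{Step 2. Passage to the limit.}
Let $\delta\downarrow0$. The maps $S_{\delta+\tau\zeta}\mu$ converge pointwise to $S_{\tau\zeta}\mu$, and their boundary limits $S_\delta b$ converge to $b$. Their energies are bounded by \eqref{eq:flow}, since $\F$ is bounded. By Proposition~\ref{prop:basic}, $S_{\tau\zeta}\mu$ is a competitor in \eqref{dp}, and
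\[
 \liminf_{\delta\downarrow0}\Dir(S_{\delta+\tau\zeta}\mu)\ge\Dir(S_{\tau\zeta}\mu)\ge\frac12\int_\Omega q .
\]
The lower semicontinuity of $\F$ and Fatou's lemma now yield
\[
 \int_\Omega g\,\bigl(\F(S_{\tau\zeta}\mu)-\mathsf H(\F\circ b)\bigr)\le\int_\Omega\frac{e^{2K\tau\zeta}-1}{2\tau}\,q .
\]
Letting $\tau\downarrow0$ and using Fatou's lemma once more, we find
\[
 \int_\Omega g\,\bigl(\F\circ\mu-\mathsf H(\F\circ b)\bigr)\le K\int_\Omega q\,\mathsf Gg=K\int_\Omega g\,\mathsf Gq .
\]
As $g\ge0$ is arbitrary, \eqref{eq:subharmonic} follows.
\end{proof}

We state the main results in terms of the number
\[
 \sing_*:=\essinf_{\xi\in\partial\Omega}\sing(b_\xi),
\]
where the essential infimum refers to $\sigma$. It vanishes whenever $b_\xi\ll\m$ on a set of positive $\sigma$-measure.

\begin{theorem}\label{thm:ac}
Every solution $\mu$ of \eqref{dp} satisfies $\sing(\mu_\xi)\le\sing_*$ for a.e.\ $\xi\in\Omega$. In particular, if $b_\xi\ll\m$ on a set of positive $\sigma$-measure, then $\mu_\xi\ll\m$ for a.e.\ $\xi\in\Omega$.
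\end{theorem}

\begin{proof}
By Theorem~\ref{thm:rigidity}(2), $\sing(\mu_{\xi'})$ equals a constant $c$ for a.e.\ $\xi'\in\Omega$. For $\sigma$-a.e.\ $\xi\in\partial\Omega$ and a.e.\ small $r$, the point $\xi'=\xi+r\mathsf n(\xi)$ therefore satisfies
\[
 c=1-\int\rho_{\xi'}\,d\m\le\sing(b_\xi)+\int(\rho_\xi^b-\rho_{\xi'})_+\,d\m .
\]
Letting $r\downarrow0$ and applying Theorem~\ref{thm:trace}, we get $c\le\sing(b_\xi)$.
\end{proof}

\begin{theorem}\label{thm:unique}
Any two solutions $\mu^0,\mu^1$ of \eqref{dp} satisfy $\|\mu_\xi^0-\mu_\xi^1\|_{TV}\le2\sing_*$ for a.e.\ $\xi\in\Omega$. In particular, if $b_\xi\ll\m$ on a set of positive $\sigma$-measure, then \eqref{dp} has exactly one solution, up to equality almost everywhere.
\end{theorem}

\begin{proof}
Let $c$ be the constant in Theorem~\ref{thm:rigidity}(1), and let $\rho^i_\xi$ be the density of $\mu^i_\xi$. With $\xi$ and $\xi'$ as in the previous proof,
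\[
 \frac c2\le1-\int\min\{\rho^0_{\xi'},\rho^1_{\xi'}\}\,d\m
 \le\sing(b_\xi)+\sum_{i=0}^1\int(\rho_\xi^b-\rho^i_{\xi'})_+\,d\m .
\]
Theorem~\ref{thm:trace}, applied to both solutions, gives $c\le2\sing(b_\xi)$ for $\sigma$-a.e.\ $\xi$.
\end{proof}

\begin{corollary}
If $\sing_*=0$ and $\mu$ is the solution of \eqref{dp}, then every minimizing sequence $(\mu^j)$ satisfies $\int_\Omega W_2^2(\mu_\xi^j,\mu_\xi)\,d\xi\to0$.
\end{corollary}

\begin{proof}
For each smooth $\psi$, the functions $\int\psi\,d\mu^j_\xi$ are bounded in $H^1(\Omega)$ by \eqref{eq:ce}. Apply Rellich's theorem to a countable dense family of such $\psi$. Then every subsequence has a further subsequence converging in $\PM$ for a.e.\ $\xi$. The limit solves \eqref{dp} by Proposition~\ref{prop:basic}, so it equals $\mu$. We conclude by dominated convergence.
\end{proof}

\section{Further discussion}\label{sec:further}
Two natural extensions lie beyond the arguments above.

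\textbf{Topic 1.} For $p=1$, uniqueness already holds when one endpoint gives no mass to hypersurfaces that are locally graphs of differences of convex functions \cite{Gig11}. This condition is weaker than absolute continuity and excludes Example~\ref{ex}. We do not know whether it suffices for $p\ge2$. Since Theorem~\ref{thm:rigidity} holds for all data, only the behavior at the boundary is at issue.

\textbf{Topic 2.} Requiring the fields $v_\alpha$ to be horizontal defines \eqref{dp} over a sub-Riemannian manifold. The results of \cite{Lin26} suggest that Theorems~\ref{thm:ac} and~\ref{thm:unique} may persist for ideal structures. Our proof meets two obstacles there: the displacements in Proposition~\ref{prop:lipschitz} do not preserve horizontality, and Proposition~\ref{prop:F}(1) rests on a lower Ricci curvature bound.

\appendix
\section{Proof of Proposition~\ref{prop:basic}}
For $\alpha=1,\ldots,p$, put
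\[
 D_\alpha(\mu):=\sup_{\varphi\in C_c^\infty(\Omega\times\R^k)}\int\Bigl(\partial_\alpha\varphi-\frac12|\nabla^M\varphi|^2\Bigr)d\mu .
\]
Every velocity field satisfies $D_\alpha(\mu)\le\frac12\int|v_\alpha|^2d\mu$. Conversely, if $D_\alpha(\mu)<\infty$, then scaling $\varphi$ gives
\[
 \Bigl|\int\partial_\alpha\varphi\,d\mu\Bigr|\le\sqrt{2D_\alpha(\mu)}\,\|\nabla^M\varphi\|_{L^2(\mu)} .
\]
The Riesz theorem provides a tangent field $v_\alpha$ satisfying \eqref{eq:ce} with $\frac12\int|v_\alpha|^2d\mu\le D_\alpha(\mu)$. Thus $\Dir=\sum_\alpha D_\alpha$, which is weakly lower semicontinuous. The infimum in \eqref{eq:dir} is attained, and the minimizing field is unique by strict convexity.

Suppose that $\Dir(\mu)<\infty$. Testing \eqref{eq:ce} with a countable family of product functions shows that, on a.e.\ line parallel to $\mathbf e_\alpha$, the pair $(\mu,v_\alpha)$ solves the usual continuity equation in $\R^k$. By the superposition principle \cite[Lemma~8.1.2 and Theorem~8.2.1]{AGS08}, on each segment of such a line in $\Omega$ the measures $\mu_\xi$ are a.e.\ the marginals of a measure on integral curves of $v_\alpha$. Almost all of these curves stay in the closed set $M$, so their lengths bound the intrinsic distance between their endpoints. This gives \eqref{eq:line} and the inequality ``$\ge$'' in \eqref{eq:metric}.

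For the reverse inequality, assume that the right side of \eqref{eq:metric} is finite. Let $\varphi$ be a test function supported in $\Omega'\times\R^k$, and put $W=W_2(\mu_{\xi+h\mathbf e_\alpha},\mu_\xi)$. Taylor's formula along minimizing geodesics, integrated against an optimal plan, yields
\[
 \Bigl|\int\varphi(\xi,\cdot)\,d(\mu_\xi-\mu_{\xi+h\mathbf e_\alpha})\Bigr|\le\|\nabla^M\varphi(\xi,\cdot)\|_{L^2(\mu_\xi)}W+CW^2 .
\]
Integrating in $\xi$, dividing by $h$ and letting $h\downarrow0$, we obtain
\[
 \Bigl|\int\partial_\alpha\varphi\,d\mu\Bigr|\le\|\nabla^M\varphi\|_{L^2(\mu)}\Bigl(\liminf_{h\downarrow0}\int_{\Omega'}\frac{W^2}{h^2}\,d\xi\Bigr)^{1/2}.
\]
Hence $2\sum_\alpha D_\alpha(\mu)$ is at most the right side of \eqref{eq:metric}.

Finally, let $\Dir(\mu)<\infty$ and $\psi\in C^\infty(\R^k)$. By \eqref{eq:ce}, the function $u_\psi(\xi)=\int\psi\,d\mu_\xi$ satisfies $\partial_\alpha u_\psi=\int\nabla\psi\cdot v_\alpha\,d\mu_\xi$, so $\|u_\psi\|_{H^1}^2\le C_\psi(1+\Dir(\mu))$. Apply Proposition~\ref{prop:boundary}(1) to a countable family of functions $\psi$ that is dense in $C(M)$. Since $\PM$ is compact, $\mu$ has a boundary limit $\mu^b$, and $\int\psi\,d\mu^b_\xi$ is the trace of $u_\psi$. If $\mu^j\to\mu$ weakly with bounded energies, the corresponding functions $u^j_\psi$ converge to $u_\psi$ weakly in $H^1(\Omega)$. Their traces then converge weakly in $L^2(\sigma)$, which proves (2).\qed

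\end{document}
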